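# Exact particle-number distribution and front statistics in a tight-binding chain with dephasing noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tight-binding chain with dephasing noise on the infinite lattice, starting from the domain wall state. Using the nested Bethe ansatz, we obtain all equal-time correlation functions in closed form. From them we derive the distribution of the number of fermions beyond an arbitrary site, for every time and dephasing strength. This number has the law of the number of points of the Bessel point process that survive an explicit independent thinning. It follows that the symmetric simple exclusion process (SEP) stochastically dominates the quantum chain. The total variation distance between the two laws is at most $3\sqrt\pi/(64\gamma^2\sqrt\tau)$, where $\gamma$ is the dephasing strength and $\tau=t/2\gamma$. We also classify the limit laws of the leading fermions. As $\gamma$ increases, they pass from Tracy–Widom through thinned Airy and Weibull laws to the Gumbel law, the last change occurring at $4\gamma t=\log t-3\log\log t+\mathcal O(1)$.

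## 1. Introduction

Coupling to an environment can turn ballistic quantum transport into diffusion. A basic question is how the fluctuations change, both in the bulk of a spreading cloud of particles and at its front. Exact answers are rare, because the Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) equation [1] does not preserve Gaussian states even for simple kinds of noise.

The tight-binding chain with dephasing is a natural test case. Its Liouvillian is a Hubbard Hamiltonian with imaginary interaction [2], to which the nested Bethe ansatz [3] applies. Ishiyama, Fujimoto and Sasamoto [4] used this to find the two-point function and the density profile for the domain wall and alternating states. They showed that the average density for the domain wall approaches that of SEP.

The closest later work is Ref. [5], by the same authors. For a two-density step state, it gives a Fredholm determinant for the generating function of the current through the *central* bond, and finds agreement with SEP at leading order in time. The derivation starts from the Hubbard propagator of Ref. [6]. Its rigorous proof is deferred to a separate publication, which we have not seen. Late-time tails of four-point functions were obtained in Ref. [7].

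The front cannot be studied from the central bond. It has Tracy–Widom fluctuations without dephasing [8, 9] and Gumbel fluctuations in SEP [10]. To our knowledge, its law in the presence of dephasing has not been determined.

In this paper we obtain four results for the domain wall.

1. The two-point formula of Ref. [4] is extended to all $2n$-point functions.
2. The counting statistics are found at every site, and are identified with a thinned Bessel process.
3. The comparison with SEP is strengthened from averages and leading asymptotics to non-asymptotic inequalities between distributions.
4. The limit laws of the front are found for every dependence of $\gamma$ on $t$ with $t/\gamma\to\infty$.

The proofs do not rely on Refs. [5, 6].

Section 2 defines the model. Section 3 gives the correlation functions and Sec. 4 the particle-number distribution. Section 5 compares the model with SEP, and Sec. 6 treats the front. Longer calculations are in the appendices.

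## 2. Setup and method

We use the conventions of Ref. [4]:

$$
\frac{d\rho}{dt}=\mathcal L\rho:=-i[H,\rho]+4\gamma\sum_{x\in\mathbb Z}\Big(n_x\rho n_x-\tfrac12\{n_x,\rho\}\Big),\qquad H=-\sum_{x}(a^\dagger_xa_{x+1}+a_{x+1}^\dagger a_x).\tag{1}
$$

Here $n_x=a_x^\dagger a_x$. Initially the sites $x\le0$ are occupied and the others are empty. We write

$$
c:=4\gamma,\qquad \tau:=t/2\gamma,\qquad \kappa:=4\gamma t .
$$

For $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_n)$, define

$$
\psi_t(X;Y):=i^{\sum_a(x_a-y_a)}\langle a^\dagger_{x_1}\cdots a^\dagger_{x_n}a_{y_n}\cdots a_{y_1}\rangle_t .
$$

This function is antisymmetric in $X$ and in $Y$. By Eq. (1) it obeys the closed equation [2]

$$
\partial_t\psi=(\mathcal T-c\mathcal D)\psi,\qquad \mathcal T:=\sum_{l=1}^{2n}(T_l^{-1}-T_l),\qquad \mathcal D:=n-\sum_{j,a}\delta_{x_j,y_a},\tag{2}
$$

where $T_l$ raises the $l$th of the $2n$ coordinates by one. For increasing $X$ and $Y$, the initial condition is

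$$
\psi_0(X;Y)=\prod_{a=1}^n\mathbf 1_{\{x_a=y_a\le0\}}.\tag{3}
$$

The generator in Eq. (2) is bounded in every exponentially weighted supremum norm. The solution is therefore unique among functions that grow at most exponentially in the coordinates.

Our main observable is $N_x:=\sum_{p\ge x}n_p$. For $x\ge1$ it is the integrated current through the bond $(x-1,x)$, and its binomial moments are

$$
q_n:=\Big\langle\binom{N_x}{n}\Big\rangle_t=\sum_{x\le x_1<\dots<x_n}\psi_t(X;X).\tag{4}
$$

For $x\le0$, reflection combined with particle–hole exchange shows that $N_x$ has the law of $1-x+N_{2-x}$. We therefore take $x\ge1$.

## 3. Exact formula for the correlation functions

Let $\gamma>0$, $\lambda(z):=z+1/z$ and $\varepsilon(z):=1/z-z$. For $\mu\notin[-2,2]$, let $\zeta(\mu)$ be the root of $\lambda(z)=\mu$ in the unit disc. We introduce spin rapidities $\beta_1,\dots,\beta_n$ with $|\beta_a|>2+c$, put $\alpha_a:=\beta_a+c$, and define, for $0\le m\le n$,

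$$
h_m(z):=\prod_{a\le m}\frac1{\lambda-\alpha_a}\prod_{a>m}\frac1{\lambda-\beta_a},\qquad W(\beta):=\prod_{a<b}(\beta_a-\beta_b)(\alpha_a-\beta_b).
$$

For a function $g(z)$, let

$$
[g]_k:=\oint_{|z|=1}\frac{dz}{2\pi i}\,z^{k-1}e^{t\varepsilon(z)}g(z)-\sum_{a}\operatorname*{Res}_{z=\zeta(\alpha_a)}z^{k-1}e^{t\varepsilon(z)}g(z).\tag{5}
$$

This is an integral over a cycle in the unit disc that surrounds $0$ and the points $\zeta(\beta_a)$, but none of the points $\zeta(\alpha_a)$. We write $[g_1\wedge\dots\wedge g_{2n}]$ for the determinant of the matrix $[g_l]_k$, with rows $l=1,\dots,2n$ and columns $k=-n,\dots,n-1$.

For $y_1\le\dots\le y_n$, set $m(x):=\#\{a:y_a<x\}$ and

$$
u_j:=z^{x_j}h_{m(x_j)},\qquad d_a:=z^{y_a}(h_a-h_{a-1}).
$$

**Result 1.** *For all $n$ and $t\ge0$,*

$$
\psi_t(X;Y)=e^{-nct}\oint\prod_{a=1}^n\frac{d\beta_a}{2\pi i}\;W(\beta)\,[u_1\wedge d_1\wedge\dots\wedge u_n\wedge d_n],\tag{6}
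$$

*where the contours are arbitrary circles $|\beta_a|=R_a>2+c$.*

The rows $u_j$ and $d_a$ are the nested Bethe wave function of Ref. [3] in determinant form. The superposition in Eq. (6) was suggested by the level-one solutions of the rational quantum Knizhnik–Zamolodchikov equation [11]. We verify it directly.

**Holomorphy of the integrand.** Every row is a combination of functions $z^ph_m$. For such rows, the product of $W$ and the determinant is holomorphic in the region $|\beta_a|>2+c$.

To see this, note that an entry is singular only when the cycle is pinched, which requires $\alpha_a=\beta_b$ with $a\le m<b$. Near a generic point of this hyperplane, the singular part of the entry is the residue at $\zeta(\beta_b)$. It has a simple pole, and its dependence on $k$ is $\zeta(\beta_b)^k$ in every row. The singular part of the matrix thus has rank one. Hence the determinant has at most a simple pole, which $W$ cancels. The remaining singular set has codimension two and is removable.

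If all rows have $m\ge1$, the entries are sums of residues at $0$ and at $\zeta(\beta_b)$ with $b\ge2$. The same argument then shows that the product is entire in $\beta_1$.

In particular, the radii in Eq. (6) are irrelevant. Taking them well separated shows that the right-hand side grows at most exponentially in $X$ and $Y$.

**Proof of Eq. (6).** By uniqueness, it suffices to show that the right-hand side

- (a) satisfies Eq. (2), and
- (b) satisfies Eq. (3).

**Step (a).** Antisymmetry in $X$ is clear. Next we show that the integral vanishes when $y_a=y_{a+1}=y$. In this case

$$
d_a=cz^yg\,(\lambda-\alpha_{a+1}),\qquad d_{a+1}=cz^yg\,(\lambda-\beta_a),
$$

where $g$ and all the other rows are symmetric under $\beta_a\leftrightarrow\beta_{a+1}$. The determinant is therefore $\beta_a-\alpha_{a+1}$ times a symmetric function. Since $(\beta_a-\alpha_{a+1})W$ is antisymmetric, the integral over equal circles is zero.

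Now let the $x_j$ be distinct and $Y$ strictly increasing. Shifting a coordinate by $\pm1$ multiplies its row by $z^{\pm1}$. If no index $m(x_j)$ changed, $\mathcal T$ would act on the determinant as $\partial_t$. An index changes in only two situations.

- If $x_j=y_a+1$, the two hops that bring these coordinates together change the row $u_j$ by minus the row $d_a$. The determinant is unaffected.
- If $x_j=y_a$, the hops $x_j\to x_j+1$ and $y_a\to y_a-1$ produce extra terms. In these terms $u_j\wedge d_a$ is replaced by
$$
-zd_a\wedge d_a+d_a\wedge z^{-1}d_a=d_a\wedge\lambda d_a=-c\,u_j\wedge d_a ,
$$
where we used $(\lambda-\alpha_a)d_a=cu_j$.

Thus $\mathcal T$ acts on the determinant as $\partial_t-c\sum_{j,a}\delta_{x_j,y_a}$. With the factor $e^{-nct}$, this is Eq. (2).

**Step (b).** Set $t=0$, take $X$ and $Y$ increasing, and let $p:=\min(x_1,y_1)$. We show that the integral equals $\mathbf 1_{\{x_1=y_1\le0\}}$ times the integral for the remaining $n-1$ pairs. Equation (3) then follows by induction.

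If $x_1\le y_1$, then $u_1=z^ph_0$. If $y_1<x_1$, then $d_1=z^ph_1-z^ph_0$, and the first term can be dropped because it gives an integrand that is entire in $\beta_1$. In both cases one row is $\pm z^ph_0$. Every other row is a combination of functions $z^qh_m$ with $q>p$. The only exception is $x_1=y_1$, where $d_1$ can be replaced by $z^ph_1$.

We evaluate $[z^ph_0]_k$ by expanding the contour if $p\le0$ and shrinking it if $p\ge1$. For $-n\le k\le n-1$ there is no contribution from $\infty$ or $0$, respectively. Hence

$$
[z^ph_0]_k=\sum_{b=1}^nr_{b,k},\qquad r_{b,k}=\frac{-\zeta_b^{\,\sigma(p+k)}}{(\zeta_b^{-1}-\zeta_b)\prod_{a\ne b}(\beta_b-\beta_a)},
$$

where $\zeta_b=\zeta(\beta_b)$, and $\sigma=-1$ for $p\le0$, $\sigma=1$ for $p\ge1$.

The integrand splits accordingly into $\sum_bF_b$. Each $F_b$ is holomorphic, since $W$ also cancels the poles of $r_{b,k}$. We integrate $F_b$ over $\beta_b$ first, which extracts the coefficient of $\beta_b^{-1}$ at infinity.

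As $\beta:=\beta_b\to\infty$, we have $W=\mathcal O(\beta^{2n-2})$. The entries $r_{b,k}$ are $\mathcal O(\beta^{p-1})$ for $p\le0$ and $\mathcal O(\beta^{-p})$ for $p\ge1$. The other rows behave as

$$
[z^qh_m]_k=\mathcal O(\beta^{-1})+\mathbf 1_{\{b\le m\}}\,\beta^{-q-k-n}\big(1+\mathcal O(\beta^{-1})\big).\tag{7}
$$

The second term is minus the residue at $\zeta(\alpha_b)$. These residues form a matrix of rank one, so at most one row uses the second term.

- If no row uses it, the contribution to $F_b$ is $\mathcal O(\beta^{-2})$.
- If a row with exponent $q$ uses it, the contribution is $\mathcal O(\beta^{p-q-1})$ for $p\le0$ and $\mathcal O(\beta^{-p-q})$ for $p\ge1$.

A term $\beta^{-1}$ therefore requires $q=p\le0$. This means $x_1=y_1\le0$ and $b=1$.

In that case the leading term takes $-\beta^{p-1}$ from the last column of $u_1$ and $\beta^{-p}$ from the first column of $d_1$. With the sign of the cofactor, these give $+\beta^{-1}$. Each of the other $2n-2$ rows gives $-\beta^{-1}$ times its entries for $n-1$ pairs, in the columns $-n+1,\dots,n-2$. Since $W\simeq\beta^{2n-2}W(\beta_2,\dots,\beta_n)$, the residue is the integrand for $n-1$ pairs. ∎

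## 4. Exact distribution of the particle number

### 4.1 Domain wall initial condition

For an integer $\nu\ge0$, let

$$
K_\nu(r,r'):=2\sqrt{rr'}\int_0^1J_\nu(2r\sqrt v)J_\nu(2r'\sqrt v)\,dv,\qquad r,r'>0 .
$$

This is an orthogonal projection on $L^2(0,\infty)$, and it defines a determinantal point process $\{r_j\}$. The points $(2r_j)^2$ form the Bessel process of order $\nu$, known from the hard edge of random matrices [12]. Define also

$$
f(r):=e^{-4\gamma\left(t-\sqrt{t^2-r^2}\right)}\,\mathbf 1_{\{r<t\}} .
$$

**Result 2.** *For all $x\ge1$, $t>0$, $\gamma\ge0$ and $\omega\in\mathbb C$,*

$$
\big\langle(1+\omega)^{N_x}\big\rangle_t=\det(1+\omega fK_{x-1})_{L^2(0,\infty)}=\mathbb E\prod_j\big(1+\omega f(r_j)\big).\tag{8}
$$

*Equivalently, keep each point $r_j$ of the process of order $x-1$ independently with probability $f(r_j)$. The number of points kept has the law of $N_x$.*

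The derivation is given in Appendix A, and the case $\gamma=0$ follows by continuity (Appendix B). The position enters only through the order of the Bessel process, and $t$ and $\gamma$ enter only through $f$. For $\gamma=0$, Eq. (8) is the known relation between the discrete and continuous Bessel kernels [13].

The operator $A:=K_{x-1}fK_{x-1}$ is trace class with $0\le A\le1$. Hence $N_x$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $A$. This happens although the state is not Gaussian.

On the diagonal, Lommel's integral and the Bessel recurrence give

$$
K_\nu(r,r)=2r\big(J_\nu^2-J_{\nu-1}J_{\nu+1}\big)(2r)=2\sum_{p\ge\nu}J_p(2r)J_{p+1}(2r)\le1 .\tag{9}
$$

The inequality follows from $J_0^2+2\sum_{p\ge1}J_p^2=1$. The term of first order in $\omega$ in Eq. (8) thus yields

$$
\langle n_x\rangle_t=\langle N_x-N_{x+1}\rangle_t=2\int_0^tf(r)J_{x-1}(2r)J_x(2r)\,dr ,
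$$

which is the domain wall density profile of Ref. [4].

### 4.2 Step initial condition with two densities

Suppose instead that the sites $p\le0$ and $p\ge1$ are initially occupied independently with probabilities $\rho_L$ and $\rho_R$. Let $Q_x=N_x(t)-N_1(0)$, defined by measurements at the two times. In Appendix C we show that, for real $\xi$,

$$
\langle e^{\xi Q_x}\rangle=\big(1+\rho_R(e^{-\xi}-1)\big)^{x-1}\det(1+\omega fK_{x-1}),\tag{10}
$$

with

$$
\omega=\rho_L(1-\rho_R)(e^\xi-1)+\rho_R(1-\rho_L)(e^{-\xi}-1).
$$

The case $x=1$ is the quantity treated in Ref. [5]. The reduction to the single parameter $\omega$ is known there and for SEP [14, 15].

## 5. Comparison to SEP

Let $N_x^{\rm SEP}$ be the number of particles on the sites $\ge x$ at time $\tau$ in SEP with unit jump rates, started from the domain wall. The strong dephasing limit of Eq. (8), taken in Appendix B, gives

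$$
\big\langle(1+\omega)^{N_x}\big\rangle^{\rm SEP}_\tau=\det\big(1+\omega e^{-r^2/\tau}K_{x-1}\big).\tag{11}
$$

Fredholm determinants for this quantity are known [14, 15]. The point of the form (11) is that it involves the same point process as Eq. (8).

**Result 3.** *The variable $N_x$ is stochastically increasing in $t$ and stochastically decreasing in $\gamma$. For all $x\ge1$ and $t,\gamma>0$, there is a coupling with $N_x\le N_x^{\rm SEP}$ and*

$$
\Pr[N_x\ne N_x^{\rm SEP}]\le\delta_x:=\langle N_x\rangle^{\rm SEP}_\tau-\langle N_x\rangle_t\le\frac{3\sqrt\pi}{64\gamma^2\sqrt\tau}.\tag{12}
$$

*Moreover, for every real $\xi$,*

$$
\big|\log\langle e^{\xi N_x}\rangle_t-\log\langle e^{\xi N_x}\rangle^{\rm SEP}_\tau\big|\le(e^{|\xi|}-1)\,\delta_x .\tag{13}
$$

**Proof.** The function $f$ increases with $t$ and decreases with $\gamma$. It also satisfies $f\le e^{-r^2/\tau}$, because $t-\sqrt{t^2-r^2}\ge r^2/2t$. Attach an independent uniform variable to each Bessel point, and use it for all the thinnings. This gives the monotonicity, the coupling and the first inequality in Eq. (12).

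To bound $\delta_x$, let $U$ be an exponential variable of mean one, and put

$$
r(u):=\begin{cases}t\sqrt{1-(1-u/\kappa)^2}=\sqrt{\tau u\,(1-u/2\kappa)},&u\le\kappa,\\ t,&u>\kappa.\end{cases}\tag{14}
$$

Then $f(r)=\Pr[r(U)>r]$ and $e^{-r^2/\tau}=\Pr[\sqrt{\tau U}>r]$.

We have $r(u)\ge\sqrt{\tau u}\,(1-u/2\kappa)$ for all $u$. This is clear for $u\le\kappa$ and for $u\ge2\kappa$. In between, it follows from $\sqrt{\tau u}\le2t$ and $1-u/2\kappa\le1/2$. Using Eq. (9), we obtain

$$
\delta_x\le\int_0^\infty\big(e^{-r^2/\tau}-f(r)\big)dr=\mathbb E\big[\sqrt{\tau U}-r(U)\big]\le\frac{\sqrt\tau\,\Gamma(5/2)}{2\kappa}=\frac{3\sqrt\pi}{64\gamma^2\sqrt\tau}.
$$

For Eq. (13), let $A_s$, $0\le s\le1$, interpolate linearly between $A$ and $K_{x-1}e^{-r^2/\tau}K_{x-1}$. Then $0\le A_s\le1$, and $\partial_sA_s$ is nonnegative with trace $\delta_x$. With $\omega=e^\xi-1$,

$$
|\partial_s\log\det(1+\omega A_s)|\le|\omega|\,\|(1+\omega A_s)^{-1}\|\,\delta_x\le(e^{|\xi|}-1)\delta_x .\qquad∎
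$$

Reference [4] found $\delta_1\simeq3/(64\gamma^2\sqrt{\pi\tau})$ at long times. The bound on $\delta_x$ is thus sharp up to a factor $\pi$, and it holds at all times and sites.

For $x=\mathcal O(\sqrt\tau)$, each logarithm in Eq. (13) is of order $\sqrt\tau$, yet their difference tends to zero. The large deviation functions of SEP at any such position [15] therefore hold for the quantum chain at every fixed $\gamma>0$.

## 6. Front statistics

Let $X^{(k)}$ be the position of the $k$th fermion from the right, so that

$$
\Pr[X^{(k)}<x]=\Pr[N_x<k].
$$

We let $t\to\infty$ and allow $\gamma$ to depend on $t$, assuming only that $\tau\to\infty$. Define $\theta:=te^{-\kappa}/\kappa^3$ and

$$
\Lambda(x):=\frac2\pi\int_{x/2}^tf(r)\sqrt{1-\frac{x^2}{4r^2}}\,dr,\qquad b(x):=\frac{\sqrt{4t^2-x^2}}{2\gamma x},
$$

$$
\Phi(s):=\frac2\pi\int_0^sq\sqrt{s^2-q^2}\,e^q\,dq .
$$

Positions below are rounded to integers.

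**Result 4.** *(i) Suppose $\kappa\to\kappa_0\in[0,\infty)$, and let $x=2t+st^{1/3}$. Then, for $-1\le\omega\le0$,*

$$
\langle(1+\omega)^{N_x}\rangle_t\to\det\big(1+\omega e^{-\kappa_0}K_{\rm Ai}\big)_{L^2(s,\infty)},\tag{15}
$$

*where $K_{\rm Ai}$ is the Airy kernel.*

*If instead $\kappa\to\infty$, then $N_x$ converges to a Poisson variable with mean $\Lambda_\infty$. Thus, for each fixed $k$,*

$$
\Pr[X^{(k)}<x]\to e^{-\Lambda_\infty}\sum_{j=0}^{k-1}\frac{\Lambda_\infty^j}{j!},\tag{16}
$$

*with $x$ and $\Lambda_\infty$ as follows.*

| Regime | Position $x$ | $\Lambda_\infty$ | Law of $X^{(1)}$ |
|---|---|---|---|
| (ii) $\theta\to\infty$ | $2t-s\,t^{1/3}e^{2\kappa/3}$, $s>0$ | $\frac{2}{3\pi}s^{3/2}$ | Weibull |
| (iii) $\theta\to\theta_0\in(0,\infty)$ | $2t-s^2t/\kappa^2$, $s>0$ | $\theta_0\Phi(s)$ | crossover |
| (iv) $\theta\to0$ | $x_*+s\,b(x_*)$, $s\in\mathbb R$ | $e^{-s}$ | Gumbel |

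*In (iv), $x_*$ is the unique solution of $\Lambda(x_*)=1$.*

The proof is in Appendix D. Every admissible sequence $(t,\gamma)$ has a subsequence in one of the four regimes, so the classification is complete.

In regime (i), the front is the Airy process thinned with probability $e^{-\kappa_0}$. The Tracy–Widom law survives only if $\gamma t\to0$. Thinned Airy laws and their Weibull limit are known in random matrix theory [16], and thinned Airy fronts also arise from partially filled domain walls without noise [17].

The leading fermion stays near the light cone until regime (iii), which is $4\gamma t=\log t-3\log\log t+\mathcal O(1)$. If $4\gamma t=B\log t$ with a constant $B>1$, the front is still ballistic but slower:

$$
\frac{X^{(1)}}{2t}\to\frac{\sqrt{2B-1}}{B}\quad\text{in probability}.\tag{17}
$$

For fixed $\gamma>0$, we find $x_*\simeq\sqrt{2\tau\log\tau}$ and $b(x_*)\simeq\sqrt{2\tau/\log\tau}$, as in SEP [10].

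## 7. Conclusion and future prospect

We have obtained all equal-time correlation functions of the dephased chain for the domain wall, Eq. (6), and the exact distribution of the particle number beyond any site, Eq. (8). The unitary chain, the dephased chain and SEP correspond to three thinnings of one Bessel process. This structure orders the three models, bounds the distance to SEP at finite times, and determines the statistics of the front.

Equation (8) concerns one site and one time. It does not give the joint law of several $N_x$, or of several leading fermions. Equation (6) contains the equal-time information needed for these, but we have not carried out the corresponding sums. It would also be interesting to find a probabilistic explanation of the thinning.

## Appendix A. Derivation of Eq. (8)

### A.1 Summation over the positions

Let $h_*:=\prod_a(\lambda-\alpha_a)^{-1}(\lambda-\beta_a)^{-1}$. Then $h_m=h_*p_m$, where

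$$
p_m:=\prod_{a\le m}(\lambda-\beta_a)\prod_{a>m}(\lambda-\alpha_a).
$$

For $X=Y$ we have $u_a\wedge d_a=z^{x_a}h_{a-1}\wedge z^{x_a}h_a$.

We regard wedge products as antisymmetric functions of $2n$ points in the punctured unit disc. A function of $z$ that multiplies a wedge product is understood to multiply each factor. Put

$$
S_n(x):=\sum_{x\le x_1<\dots<x_n}\ \bigwedge_{a=1}^n z^{x_a}(p_{a-1}\wedge p_a),\qquad V_n(x):=z^{x-n}\wedge\dots\wedge z^{x+n-1}.
$$

Let $(\mu_1,\dots,\mu_{2n}):=(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)$ and $C_n:=\prod_{i<j}(\mu_i-\mu_j)$. Note that $C_n$ is symmetric in the $\beta_a$. We claim that

$$
\sum_{\text{permutations of }\beta}W\,S_n(x)=C_nV_n(x).\tag{A1}
$$

Both sides vanish as $x\to\infty$, so it suffices to compare their differences in $x$. We use induction on $n$, the case $n=0$ being trivial.

Let $P(\lambda):=\prod_{b>1}(\lambda-\alpha_b)$. Then $p_1=(\lambda-\beta_1)P$ and $p_0=p_1-cP$. Therefore

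$$
S_n(x)-S_n(x+1)=-c\,z^x\big(P\wedge(\lambda-\beta_1)P\big)\wedge(\lambda-\beta_1)S_{n-1}(x+1),
$$

where $S_{n-1}$ depends on $\beta_2,\dots,\beta_n$. Multiply by $W$ and sum over the permutations of these $n-1$ variables. By the induction hypothesis, the result is

$$
-cC_{n-1}\prod_{b>1}(\beta_1-\beta_b)(\alpha_1-\beta_b)\;z^x\Big(P\wedge(\lambda-\beta_1)P\wedge\bigwedge_{j=-n+2}^{n-1}(\lambda-\beta_1)z^j\Big).
$$

In the second factor of the wedge product, $P$ can be replaced by its lowest term $z^{-n+1}$. In the first factor, it can then be replaced by the constant $P(\beta_1)$. The expression becomes

$$
-\frac{C_n\,z^xE(\beta_1)}{\prod_{b>1}(\beta_1-\beta_b)},\qquad E(\beta):=1\wedge\bigwedge_{j=-n+1}^{n-1}(\lambda-\beta)z^j .\tag{A2}
$$

The span of the $z^j$ with $|j|\le n-1$ has the basis $1,\lambda,\dots,\lambda^{n-1},z,z\lambda,\dots,z\lambda^{n-2}$. Moreover,

$$
1\wedge\bigwedge_{i=0}^{n-1}(\lambda-\beta)\lambda^i=1\wedge\lambda\wedge\dots\wedge\lambda^n .
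$$

Hence $E$ is a polynomial in $\beta$ of degree at most $n-1$. Its coefficient of $\beta^{n-1}$ is

$$
\Big(\bigwedge_{j=-n+1}^{n-1}z^j\Big)\wedge\lambda^n=V_n(1)-V_n(0).
$$

By Lagrange interpolation, this coefficient equals $\sum_aE(\beta_a)/\prod_{b\ne a}(\beta_a-\beta_b)$. Summing Eq. (A2) over the $n$ choices of the first variable gives $C_n\big(V_n(x)-V_n(x+1)\big)$. This proves Eq. (A1).

Now insert Eq. (6) into Eq. (4), with large and well separated radii. The cycles in Eq. (5) stay in a compact part of the unit disc, so the sum over $X$ converges uniformly. By holomorphy, permuting the $\beta_a$ in any term does not change its integral. Thus

$$
q_n=\frac{e^{-nct}}{n!}\oint\prod_a\frac{d\beta_a}{2\pi i}\;C_n\,[h_*V_n(x)].\tag{A3}
$$

### A.2 Reduction to a Pfaffian

By Andréief's identity,

$$
[h_*V_n(x)]=\frac1{(2n)!}\oint\prod_{i=1}^{2n}\frac{dz_i}{2\pi iz_i}z_i^{x-2n}e^{t\varepsilon(z_i)}h_*(z_i)\prod_{i<j}(z_i-z_j)^2 .
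$$

We use $\lambda(z_j)-\lambda(z_i)=(z_i-z_j)(1-z_iz_j)/z_iz_j$, the Cauchy determinant, and the identity [18]

$$
\operatorname{Pf}\Big[\frac{z_i-z_j}{1-z_iz_j}\Big]=\prod_{i<j}\frac{z_i-z_j}{1-z_iz_j}.
$$

Together they give

$$
C_n\prod_iz_i^{x-2n}h_*(z_i)\prod_{i<j}(z_i-z_j)^2=\prod_iz_i^{x-1}\,\det\Big[\frac1{\lambda(z_i)-\mu_j}\Big]\operatorname{Pf}\Big[\frac{z_i-z_j}{1-z_iz_j}\Big].
$$

Since the Pfaffian is antisymmetric, the $(2n)!$ terms of the determinant contribute equally. We keep the diagonal term and rename the variables $(w_1,z_1,\dots,w_n,z_n)$.

Inside the unit disc and away from $0$, the variable $w_a$ now has only the excluded pole $\zeta(\alpha_a)$, and $z_a$ has only the included pole $\zeta(\beta_a)$. We may therefore take $|z_a|=1/2$ and $|w_a|$ very small. The $\beta_a$-integral gives

$$
\oint\frac{d\beta}{2\pi i}\frac1{(\lambda(w)-\beta-c)(\lambda(z)-\beta)}=\frac1\Delta,\qquad\Delta:=\lambda(z)-\lambda(w)+c .
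$$

Following Refs. [4, 14], we insert

$$
\frac1\Delta=\frac{e^{t\Delta}}{\Delta}-\int_0^te^{s\Delta}ds .
$$

In the first term, the total exponential for the pair is $e^{2t/z-2tw}$. Since $1/\Delta$ vanishes at $w=0$ and $x\ge1$, the integrand is holomorphic inside the $w$-contour. This term therefore drops out.

The minus sign of the second term is absorbed by exchanging $w_a$ and $z_a$ in the Pfaffian. With $\nu:=x-1$, we obtain

$$
q_n=\frac1{n!}\int_{[0,t]^n}\prod_a ds_a\,e^{-c(t-s_a)}\;\operatorname{Pf}\big[D(\sigma_i,\sigma_j)\big].\tag{A4}
$$

Here $(\sigma_1,\dots,\sigma_{2n}):=(s_1,-s_1,\dots,s_n,-s_n)$, and expanding $(z-z')/(1-zz')$ gives

$$
D(s,s')=\sum_{p\ge\nu}\big[G_{p+1}(s)G_p(s')-G_p(s)G_{p+1}(s')\big],\qquad G_p(s):=\oint\frac{dz}{2\pi iz}z^pe^{(t+s)/z-(t-s)z}.
$$

### A.3 Reduction to the Bessel kernel

Write $e:=t+s$ and $y:=t^2-s^2$, with primed versions for $s'$. Then $G_p(s)=e^pg_p(y)$, where $g_p(y):=y^{-p/2}J_p(2\sqrt y)$. Define

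$$
k_p(y,y'):=\int_0^1v^pg_p(vy)g_p(vy')\,dv,\qquad I:=g_{p+1}(y)g_p(y'),\qquad I':=g_p(y)g_{p+1}(y').
$$

Lommel's integral and the recurrence $yg_{p+2}=(p+1)g_{p+1}-g_p$ give

$$
(y-y')k_p=yI-y'I',\qquad(y-y')k_{p+1}=I-I' .
$$

We also have

$$
y-ee'=-e(s+s'),\qquad y'-ee'=-e'(s+s'),\qquad y-y'=-(s-s')(s+s').
$$

It follows that

$$
eI-e'I'=(s-s')(k_p-ee'k_{p+1}).
$$

The $p$th term of $D$ is $(ee')^p(eI-e'I')$, so the sum telescopes:

$$
D(s,s')=(s-s')\,(ee')^\nu k_\nu(y,y').\tag{A5}
$$

The factors $e^\nu$ come out of the Pfaffian as $\prod_ay_a^\nu$. Next, for each $a$, replace the two basis vectors belonging to $\pm s_a$ by their difference and their average. This change has determinant one.

Because $s_a$ and $-s_a$ have the same $y_a$, the entries between two differences vanish, as do those between two averages. The entry between the $a$th difference and the $b$th average is $2s_ak_\nu(y_a,y_b)$. Hence

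$$
\operatorname{Pf}[D(\sigma_i,\sigma_j)]=\prod_a2s_ay_a^\nu\;\det[k_\nu(y_a,y_b)].
$$

Substituting $r_a=\sqrt{t^2-s_a^2}$ in Eq. (A4) yields

$$
q_n=\frac1{n!}\int_{(0,\infty)^n}\prod_adr_a\,f(r_a)\;\det[K_\nu(r_a,r_b)].
$$

These are the coefficients of the Fredholm series in Eq. (8), which converges for all $\omega$. ∎

## Appendix B. Zero and strong dephasing limits

By Eqs. (8) and (9), $\langle N_x\rangle_t\to0$ as $x\to\infty$ uniformly in $\gamma$, both at fixed $t$ and at fixed $\tau$. Convergence of the local density correlations therefore implies convergence in law of $N_x$.

As $\gamma\to0$ at fixed $t$, the correlations converge because the generator in Eq. (2) is norm continuous in $c$. Since $f\to\mathbf 1_{\{r<t\}}$ in $L^1$, Eq. (8) extends to $\gamma=0$.

Now let $\gamma\to\infty$ at fixed $\tau$. The emergence of SEP in this limit is well known [19], and we include a short proof in the form we need. Let $\Pi$ be the projection onto configurations with $\mathcal D=0$, and set $\psi^\perp:=(1-\Pi)\psi$. The range of $\mathcal T\Pi$ lies in the configurations with $\mathcal D=1$.

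Since $|\psi|\le1$ and $\psi_0^\perp=0$, Duhamel's formula gives $\psi^\perp=\mathcal O(1/c)$ in the supremum norm. Equation (2) also gives

$$
\partial_t\Pi\psi=\Pi\mathcal T\psi^\perp,\qquad \psi^\perp=c^{-1}\mathcal D^{-1}\big[(1-\Pi)\mathcal T\psi-\partial_t\psi^\perp\big].
$$

Inserting the second relation into the first and integrating up to $t=c\tau/2$, we find

$$
\Pi\psi(\tau)=\Pi\psi(0)+\int_0^\tau\tfrac12\Pi\mathcal T^2\Pi\psi(\tau')\,d\tau'+\mathcal O(1/c).
$$

Each move of one particle to an empty neighbouring site, taking $X$ to $X'$, contributes $2[\psi(X';X')-\psi(X;X)]$ to $\Pi\mathcal T^2\Pi\psi$. Thus $\frac12\Pi\mathcal T^2\Pi$ is the $n$-particle generator of SEP, which also governs its $n$-point density correlations [20]. By Gronwall's inequality, the correlations converge to those of SEP. Since $f\to e^{-r^2/\tau}$ in $L^1$, Eq. (11) follows.

## Appendix C. Derivation of Eq. (10)

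On the open chain $-L<p\le L$, the generating function is $\operatorname{Tr}[e^{\xi N_x}e^{\mathcal Lt}(e^{-\xi N_1}\rho_{\rm ini})]$. We define $\langle e^{\xi Q_x}\rangle$ as its limit for $L\to\infty$.

Equation (1) is the average of free-fermion evolutions in independent white-noise on-site potentials. Fix one realization, with one-particle propagator $\mathcal U$. Let $P_x$ be the projection onto the sites $\ge x$, and put

$$
P':=\mathcal U^\dagger P_x\mathcal U,\qquad \varrho:=\rho_L(1-P_1)+\rho_RP_1 .
$$

The trace formula for free fermions [21] gives $\det(1-\varrho+e^{\xi P'}e^{-\xi P_1}\varrho)$.

Let $d:=1+\rho_R(e^{-\xi}-1)$, and let $Z:=P'(1-P_1)P'$, acting on the range of $P'$. This range has dimension $L-x+1$. Factoring out the diagonal matrix $1-\varrho+e^{-\xi P_1}\varrho$, we obtain

$$
d^L\det\Big(1+(e^\xi-1)\big[\rho_LZ+\rho_Re^{-\xi}d^{-1}(1-Z)\big]\Big)=d^{x-1}\det(1+\omega Z).
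$$

The operator $Z$ does not depend on $\xi$, $\rho_L$ or $\rho_R$. Taking $(\rho_L,\rho_R)=(1,0)$ shows that the noise average of $\det(1+\omega Z)$ is the domain wall generating function of the finite chain.

It remains to let $L\to\infty$. Expanding Eq. (2) in the hopping shows that the local correlations converge. It also gives $\langle n_p\rangle_t\le\sum_{j\ge p}(4t)^j/j!$ for $p\ge1$, uniformly in $L$. Hence $N_x$ converges in law.

Finally, $\operatorname{Tr}Z\le\|[P_1,\mathcal U]\|_{\rm HS}^2\le2t^2$ for every realization. The generating functions are therefore bounded by $e^{2t^2|\omega|}$, and they converge for all $\omega$ by Vitali's theorem. ∎

## Appendix D. Asymptotic analysis for the front

Throughout, $\nu=x-1$ and $C$ denotes an absolute constant.

### D.1 Mean number of Bessel points

Let $M_\nu(r):=\int_0^rK_\nu(r',r')\,dr'$. By Eq. (8), this is $\langle N_x\rangle$ at time $r$ for $\gamma=0$, where $\langle n_p\rangle=\sum_{j\ge p}J_j(2r)^2$ [22]. Hence

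$$
M_\nu(r)=\mathbb E(S-\nu)_+,\qquad\Pr[S=j]=J_j(2r)^2 .
$$

Its classical counterpart is $\bar M_\nu(r):=\mathbb E(2r\cos\vartheta-\nu)_+$, with $\vartheta$ a uniform angle. It vanishes for $2r\le\nu$, and has derivative $\frac2\pi\sqrt{1-\nu^2/4r^2}$ for $2r>\nu$. We claim that, for $\nu\ge1$,

$$
|M_\nu(r)-\bar M_\nu(r)|\le C\ \text{ for all }r,\qquad M_\nu(r)\le Ce^{-(\nu-2r)/(2\nu^{1/3})}\ \text{ for }2r\le\nu.\tag{D1}
$$

For the first bound, note that $S$ and $2r\cos\vartheta$ are symmetric, with characteristic functions $J_0(4r\sin\frac\varphi2)$ and $J_0(2r\varphi)$. The formula $|a|=\frac2\pi\int_0^\infty(1-\cos a\varphi)\varphi^{-2}d\varphi$ then gives

$$
|M_\nu-\bar M_\nu|\le\frac1\pi\int_0^\infty\big|J_0(4r\sin\tfrac\varphi2)-J_0(2r\varphi)\big|\frac{d\varphi}{\varphi^2}.
$$

The range $\varphi>1$ contributes at most a constant. For $\varphi\le1$, the bounds $|J_0(a)|,|J_1(a)|\le Ca^{-1/2}$ show that the difference is at most $C(r\varphi)^{-1/2}\min(1,r\varphi^3)$. Rescaling $\varphi$ by $r^{-1/3}$ bounds this contribution independently of $r$.

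For the second bound, put $\eta=\nu^{-1/3}$. We use

$$
(S-\nu)_+\le\eta^{-1}e^{\eta(S-\nu)},\qquad \mathbb Ee^{\eta S}=I_0(4r\sinh\tfrac\eta2),\qquad I_0(a)\le \frac{Ce^a}{\sqrt{1+a}} .
$$

For $2r\le\nu$, these give

$$
M_\nu(r)\le C\nu^{1/3}(1+r\eta)^{-1/2}e^{-\eta(\nu-2r)}.
$$

If $r\ge\nu/4$, the prefactor is bounded. If $r<\nu/4$, it is absorbed by half of the exponent. This proves Eq. (D1).

### D.2 Regime (i)

We have $f\ge e^{-\kappa}$ on $(0,t)$. Compare the thinning by $f$ with the thinning by $e^{-\kappa}\mathbf 1_{\{r<t\}}$. By Eq. (14), the mean number of points on which they differ is

$$
\kappa\int_0^1e^{-\kappa v}M_\nu\big(t\sqrt{1-(1-v)^2}\big)\,dv .
$$

For $\nu=2t+\mathcal O(t^{1/3})$, Eq. (D1) shows that the integrand is bounded and tends to zero for each $v<1$. The two counts therefore have the same limit law.

The generating function of the second count is $\langle(1+\omega e^{-\kappa})^{N_x}\rangle$ evaluated at $\gamma=0$. For $\gamma=0$ and $x=2t+st^{1/3}$, the variable $N_x$ converges in law to the number of Airy points in $(s,\infty)$ [8, 9]. This gives Eq. (15).

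### D.3 A criterion for Poisson convergence

For $1\le\nu<2t$, define

$$
w:=2\gamma\sqrt{4t^2-\nu^2},\qquad u_*:=\kappa-w .
$$

Then $2r(u_*)=\nu$ and $2r'(u_*)=b(\nu)$. Since $f(r)=\Pr[r(U)>r]$, we have

$$
\operatorname{Tr}A=\mathbb EM_\nu(r(U)),\qquad\Lambda(\nu)=\mathbb E\bar M_\nu(r(U)),\qquad\|A\|\le\mathbb E\min\{1,M_\nu(r(U))\}.
$$

The last bound holds because $A$ is the average of the operators $K_\nu\mathbf 1_{(0,r(U))}K_\nu$. The norm of each is at most one and at most its trace.

Suppose that $b(\nu)\ge4\nu^{1/3}$. For $u\le u_*$, concavity of $r(u)$ gives $\nu-2r(u)\ge b(\nu)(u_*-u)$. By Eq. (D1), $M_\nu(r(u))\le Ce^{-2(u_*-u)}$ in this range. The event $U>u_*$ has probability $e^{-u_*}$, and there we use the first bound in Eq. (D1). Altogether,

$$
|\operatorname{Tr}A-\Lambda(\nu)|+\|A\|\le Ce^{-u_*}.
$$

If $\operatorname{Tr}A\to\Lambda_\infty$ and $\|A\|\to0$, then $\det(1+\omega A)\to e^{\omega\Lambda_\infty}$. Equation (16) therefore follows from the three conditions

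$$
\Lambda(\nu)\to\Lambda_\infty,\qquad u_*\to\infty,\qquad b(\nu)/\nu^{1/3}\to\infty.\tag{D2}
$$

To check them, we substitute $r=(t/\kappa)\sqrt{\kappa^2-q^2}$ in the definition of $\Lambda$:

$$
\Lambda(\nu)=\frac{2te^{-\kappa}}{\pi\kappa}\int_0^w\frac{q\sqrt{w^2-q^2}}{\kappa^2-q^2}\,e^q\,dq .\tag{D3}
$$

In each regime the scale of $x$ diverges. Rounding, and the shift from $x$ to $\nu$, thus change $s$ only by $o(1)$.

### D.4 Regimes (ii) and (iii)

For bounded $w$ and $\kappa\to\infty$, Eq. (D3) gives $\Lambda\simeq\theta\Phi(w)$, and $u_*\to\infty$.

In regime (iii), $w\to s$, so $\Lambda\to\theta_0\Phi(s)$. In regime (ii), $w\simeq\sqrt s\,\theta^{-1/3}\to0$ and $\Phi(w)\simeq2w^3/3\pi$, so $\Lambda\to2s^{3/2}/3\pi$.

In both regimes, $\kappa\le\log t$ and $w\ge t^{-1/3}$ for large $t$. Hence

$$
b(\nu)=\frac{4t^2w}{\kappa^2\nu}\ge \frac{2t^{2/3}}{(\log t)^2},
$$

and Eq. (D2) holds.

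### D.5 Regime (iv)

The function $\Lambda$ is continuous and strictly decreasing, and it vanishes at $2t$. For any fixed value of $w$, we have $\Lambda\simeq\theta\Phi(w)\to0$. For any fixed value $u_*>0$, restricting Eq. (D3) to $w-2<q<w-1$ bounds $\Lambda$ below by a positive constant times $t/\sqrt\kappa=\sqrt{\tau/2}$, which diverges.

Thus $x_*$ exists for large $t$, and both $w\to\infty$ and $u_*\to\infty$ at $\nu=x_*$. Also $x_*^2\ge2\tau u_*\to\infty$.

Whenever $w,u_*\to\infty$, put $q=w-\eta$ in Eq. (D3). After the factor $w\sqrt{2w}\,e^w/(\kappa^2-w^2)$ is taken out, the integrand is bounded by $\sqrt\eta\,e^{-\eta}$ and converges to it. Dominated convergence gives

$$
\Lambda(\nu)\simeq\sqrt{\frac2\pi}\,\frac t\kappa\,\frac{w^{3/2}e^{-u_*}}{u_*(\kappa+w)}=\frac{e^{-u_*}}{\sqrt{2\pi}}\Big(\frac{b(\nu)}{\nu^{1/3}}\Big)^{3/2}.\tag{D4}
$$

Moving from $x_*$ to $x_*+s\,b(x_*)$ changes $w^2$ by

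$$
-2sw-\frac{s^2w^2}{u_*(\kappa+w)}=-2sw+o(w).
$$

So $w$ decreases, and $u_*$ increases, by $s+o(1)$. The first form of Eq. (D4) then gives $\Lambda\to e^{-s}$. The second form gives $b(\nu)/\nu^{1/3}\to\infty$. Hence Eq. (D2) holds, which completes the proof of Result 4.

Finally, we solve $\Lambda(x_*)=1$ using Eq. (D4).

- For fixed $\gamma$, it gives $u_*\simeq\frac12\log\tau$. Then $x_*^2\simeq4\tau u_*$ and $b(x_*)\simeq2\tau/x_*$, which are the scales quoted in Sec. 6.
- For $\kappa=B\log t$ with $B>1$, it gives $u_*\simeq\log t$. Then $w/\kappa\to1-1/B$ and $b(x_*)=o(t)$, which proves Eq. (17). ∎
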